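\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{dsfont}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathds{1}}

\begin{document}

\title{Blow-up for general master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when all the nontrivial nonnegative solutions to
$$
\M u=u^p,\qquad x\in\R^N,\;t>0,
$$
blow up in finite time. Here $\M$ is an arbitrary translation invariant master operator, local or nonlocal in space and in time, with no symmetry, scaling or ellipticity assumption. Let $m$ be its symbol and $V(\lambda)=|\{|\zeta|\le1:|m(\zeta)|\le\lambda\}|$. We prove that nontrivial global solutions exist if and only if
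$$
\int_0^1V(\lambda)^{p-1}\lambda^{-p-1}\,d\lambda<\infty .
$$
This gives the Fujita exponent of every such operator and decides the critical case. The same test characterizes the Liouville property of $\M u\ge u^p$ for every L\'evy operator. We also treat more general reactions, find the blow-up time of small solutions, and obtain the corresponding criterion for the Caputo derivative.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the nonnegative solutions to the semilinear problem with memory
\begin{equation}\label{problem}
\left\{
\begin{array}{ll}
\M u=F(u),\qquad & (x,t)\in \R^N\times (0,T),\\
u=f,\qquad & (x,t)\in \R^N\times (-\infty,0].
\end{array}\right.
\end{equation}
Here $N\ge1$, the datum $f$ is a bounded nonnegative Borel function, and $T\le\infty$ is the maximal existence time. The model reaction is $F(u)=u^p$ with $p>1$. More generally, we take $F(0)=0$, $F>0$ in $(0,\infty)$, and assume throughout that for some $1<p_1\le p_2<\infty$
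\begin{equation}\label{F}\tag{F}
F(u)/u^{p_1}\ \text{ is nondecreasing},\qquad F(u)/u^{p_2}\ \text{ is nonincreasing}.
\end{equation}
We let $\M$ be any \emph{master operator},
\begin{equation}\label{master}
\begin{aligned}
\M u={}&\kappa\,\partial_tu-\operatorname{tr}(AD_x^2u)+b\cdot\nabla_xu\\
&+\int_{\R^N\times[0,\infty)}\big(u(x,t)-u(x-y,t-r)-\one_{\{|y|<1\}}\,y\cdot\nabla_xu\big)\,dM(y,r),
\end{aligned}
\end{equation}
where $\kappa\ge0$, $A$ is a nonnegative symmetric matrix, $b\in\R^N$, and $M$ is a nonnegative measure with $\int\min\{1,|y|^2+r\}\,dM<\infty$. In order to have an evolution problem we ask that $\kappa>0$ or $M(\{r>0\})=\infty$. Nothing else is assumed. Our aim is to decide, for every such operator, whether \eqref{problem} has nontrivial global solutions.

\medskip

{\sc The operator $\M$.}
Master operators describe random walks in which the jumps and the waiting times may be coupled in any way, see \cite{MK}. They include the heat operator, its fractional powers $(\partial_t-\Delta)^\sigma$, and the operators $\partial_t+\Ll$ and $\partial_t^\alpha+\Ll$. Here $\partial_t^\alpha$, $0<\alpha<1$, is the Marchaud derivative, with symbol $(i\tau)^\alpha$, and $\Ll$ is a L\'evy operator in $\R^N$.

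Recall that a \emph{L\'evy operator} in $\R^d$ is one of the form
\begin{equation}\label{levy}
\M u(z)=-\operatorname{tr}(AD^2u)+b\cdot\nabla u+\int_{\R^d}\big(u(z)-u(z-y)-\one_{\{|y|<1\}}\,y\cdot\nabla u\big)\,dM(y),
\end{equation}
with $A\ge0$, $M\ge0$ and $\int\min\{1,|y|^2\}\,dM<\infty$. These are the translation invariant operators that vanish on constants and satisfy the maximum principle. In particular \eqref{master} is a L\'evy operator in the variable $z=(x,t)$, with $d=N+1$.

The symbol $m$ is defined by $\M e^{i\zeta\cdot z}=m(\zeta)e^{i\zeta\cdot z}$. It is continuous, with $m(0)=0$ and $\operatorname{Re}m\ge0$. There is a L\'evy process $X_s$, $s\ge0$, whose laws $\mu_s$ satisfy $\widehat\mu_s(\zeta)=\int e^{-i\zeta\cdot y}d\mu_s(y)=e^{-sm(\zeta)}$, see \cite{Sato}. The Green measure of $\M$ is
$$
G=\int_0^\infty\mu_s\,ds,\qquad G*\varphi(z)=\E\int_0^\infty\varphi(z-X_s)\,ds .
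$$
It need not have a density, and it need not be locally finite.

For a master operator the time component $S_s$ of $X_s$ is increasing, so $G$ is carried by $\{t\ge0\}$. Put $\vartheta_t=\inf\{s:S_s\ge t\}$. The solution to the linear problem with datum $f$ is $\Hh f(z)=\E f(z-X_{\vartheta_t})$, for $z=(x,t)$, $t>0$. By a solution to \eqref{problem} we mean a mild solution,
\begin{equation}\label{mild}
u=\Hh f+G*\big(F(u)\one_{\{t>0\}}\big)\qquad\text{for }0<t<T,
\end{equation}
bounded for $0<t<T'$ whenever $T'<T$. It exists and is unique, and it is unbounded if $T<\infty$. In that case we say that $u$ \emph{blows up}. We call $f$ \emph{nontrivial} if $\Hh f$ does not vanish almost everywhere. For the other data $u=0$ almost everywhere.

\medskip

{\sc Previous results on blow-up.}
For $\partial_tu-\Delta u=u^p$ all positive solutions blow up if and only if $p\le1+\frac2N$, see \cite{Fujita,Hayakawa,KST,Weissler}. This threshold, the \emph{Fujita exponent}, has since been computed for one class of operators after another. It is $1+\frac{2\beta}N$ for $\partial_t+(-\Delta)^\beta$, see \cite{Sugitani}, and also for mixed local and nonlocal diffusion \cite{BPV}. Convolution operators are treated in \cite{GQ} for compactly supported kernels, and in \cite{Alfaro,Biler} when the symbol behaves like a power at the origin. Integral tests for more general reactions are known for the Laplacian \cite{KST} and for its fractional powers \cite{LS}. A general argument of Meier \cite{Meier} expresses the exponent through the decay of the linear solutions. It does not decide the critical case, and it uses the semigroup property in $t$, which fails when there is memory.

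For $\partial_t^\alpha+(-\Delta)^\beta$ and data which are constant in the past, that is, for the Caputo derivative, Kirane, Laskri and Tatar \cite{KLT} showed that the Fujita exponent is at least
\begin{equation}\label{KLT}
1+\frac{2\alpha\beta}{N\alpha+2\beta(1-\alpha)} .
\end{equation}
Its true value is $1+\frac{2\beta}N$, and there are global solutions at this value \cite{CQW,ZS}. For $(\partial_t-\Delta)^\sigma$, Ferreira and de Pablo \cite{FdP} found the exponent $1+\frac{2\sigma}{N+2(1-\sigma)}$, see also \cite{Taliaferro}. They point out that blow-up with the Marchaud derivative had not been studied. The recent Liouville theorem of \cite{GOX} concerns entire solutions of the same equation, a different question whose threshold is the Sobolev exponent.

In the stationary setting, the linear Liouville theorem is understood for all L\'evy operators \cite{AdTEJ}. The inequality $\M u\ge F(u)$ has been studied for particular ones, see \cite{FQ}, and \cite{Dichotomy} for the fractional Laplacian with very general reactions. There are also abstract solvability conditions in terms of the Green operator \cite{BP,GV,KV}, but in order to check them one has to know that operator.

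The explicit results above rely on a scaling of $\M$, exact or asymptotic, or on pointwise bounds for its fundamental solution. As far as we know, no criterion in terms of the operator was available in general, not even for $F(u)=u^p$ and $\M=\partial_t+\Ll$.

\medskip

{\sc Fujita exponent.}
Our starting point is the observation in \cite{FdP} that the memory acts as a source, to be measured in $L^1$ of space and time together. A source of finite mass produces a solution like $G$, and this solution produces the new source $F(G)$. One then expects global solutions exactly when $F(G)$ is integrable at infinity in $\R^{N+1}$.

To read this condition from the symbol, put
$$
V(\lambda)=\big|\{\zeta\in\R^d:\ |\zeta|\le1,\ |m(\zeta)|\le\lambda\}\big| .
$$
The part of $G$ coming from $s\approx1/\lambda$ has mass of order $1/\lambda$. The uncertainty principle suggests that it is spread over a volume $1/V(\lambda)$, with height $V(\lambda)/\lambda$. Adding over the scales leads to
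\begin{equation}\label{test}
I=\int_0^1\frac{F\big(V(\lambda)/\lambda\big)}{V(\lambda)}\,\frac{d\lambda}{\lambda}.
\end{equation}
We prove that this test is correct for every operator. We measure the data by
$$
\|f\|_*=\sum_{k\in\mathbb{Z}^{N+1}}\ \sup_{k+[0,1)^{N+1}}f,
$$
where $f$ is extended by zero to $t>0$.

\begin{teo}\label{teo-fujita}
Let $\M$ be a master operator.
\begin{itemize}
\item If $I=\infty$, the solution to problem \eqref{problem} blows up in finite time for every nontrivial datum.
\item If $I<\infty$ and $\|f\|_*$ is small, the solution is global and $\|u(\cdot,t)\|_\infty\to0$ as $t\to\infty$. On the other hand, for every nontrivial $f$ the solution with datum $Lf$ blows up if $L$ is large.
\end{itemize}
\end{teo}

\begin{coro}\label{coro}
Let $F(u)=u^p$ and $Q=\liminf_{\lambda\to0}\frac{\log V(\lambda)}{\log\lambda}$. The Fujita exponent of $\M$ is
$$
p_*=1+\frac1{Q-1},
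$$
with $p_*=\infty$ if $Q\le1$ and $p_*=1$ if $Q=\infty$. If $1<Q<\infty$, all the nontrivial solutions blow up at $p=p_*$ if and only if $\int_0^1(\lambda^{-Q}V(\lambda))^{p_*-1}\frac{d\lambda}\lambda=\infty$. This is the case if $V(\lambda)\approx\lambda^Q$.
\end{coro}

Here are some examples. In the first three $V(\lambda)\approx\lambda^Q$.

$(i)$ For $(\partial_t-\Delta)^\sigma$ we have $Q=\frac{N+2}{2\sigma}$, which gives the exponent of \cite{FdP}.

$(ii)$ For $\partial_t^\alpha+(-\Delta)^\beta$ we have $|m|\approx|\tau|^\alpha+|\xi|^{2\beta}$ and $Q=\frac1\alpha+\frac N{2\beta}$. Thus \eqref{KLT}, which is not sharp for the Caputo derivative, is the exact Fujita exponent for the Marchaud derivative.

$(iii)$ For a L\'evy walk, $M$ is carried by the cone $|y|=r$, is uniform on its sections, and has density $r^{-1-\sigma}$ in $r$, with $0<\sigma<1$. The symbol is homogeneous of degree $\sigma$ and vanishes only at the origin. Hence $p_*=1+\frac\sigma{N+1-\sigma}$.

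$(iv)$ For $\partial_t+\Ll$, where $\Ll$ is any L\'evy operator with symbol $\psi$, there are nontrivial global solutions if and only if
\begin{equation}\label{first-order}
\int_0^1\frac{F(W_0(\lambda))}{W_0(\lambda)}\,\frac{d\lambda}{\lambda^2}<\infty,\qquad W_0(\lambda)=\big|\{|\xi|\le1:\operatorname{Re}\psi(\xi)\le\lambda\}\big| .
\end{equation}
For $F(u)=u^2$ this is the Chung--Fuchs test for the transience of the symmetrized process. If $\psi(\xi)\approx|\xi|^{2\beta}|\log|\xi||^\gamma$ near the origin, the critical power $1+\frac{2\beta}N$ belongs to the blow-up range if and only if $\gamma\le1$.

The time variable plays no special role in the proof, so we also obtain a Liouville theorem. By a classical solution we mean a $C^2$ function for which the integral in \eqref{levy} converges at every point.

\begin{teo}\label{teo-liouville}
Let $\M$ be any L\'evy operator in $\R^d$. The inequality $\M u\ge F(u)$ has a nonnegative classical solution $u\not\equiv0$ in $\R^d$ if and only if $I<\infty$.
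\end{teo}

The proof in \cite{FdP} applies Kaplan's test function method \cite{Kaplan} to a problem with one more variable. In the critical case it inserts the Green function in the reaction term. We do both things at once, with a test function built from the reaction of the Green potential. The resulting estimate is a form of the necessary condition of Baras and Pierre \cite{BP}, and it uses a convexity inequality of the type found in \cite{GV}. The main new steps are a supersolution which works under exactly the same condition, and the equivalence of that condition with \eqref{test}. This equivalence is in the spirit of Wolff's inequality \cite{HW}.

\medskip

{\sc Blow-up time.}
Let $G^T$ be the restriction of $G$ to $\{t<T\}$, let $B$ be the unit ball of $\R^{N+1}$, and put $\Lambda(T)=\|G^T*\one_B\|_p^p$. The next result extends to all master operators the estimates of Lee and Ni \cite{LN} for rapidly decaying data.

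\begin{teo}\label{teo-time}
Let $F(u)=u^p$ and $I=\infty$, and let $f$ be nontrivial with compact support. The blow-up time $T_\varepsilon$ of the solution with datum $\varepsilon f$ satisfies
$$
\Lambda(T_\varepsilon)\approx\varepsilon^{1-p}\qquad\text{as }\varepsilon\to0.
$$
\end{teo}

For $(\partial_t-\Delta)^\sigma$ the Green function is a multiple of $t^{-a}e^{-|x|^2/4t}$, with $a=\frac N2+1-\sigma$. We get $T_\varepsilon\approx\varepsilon^{-\frac{p-1}{a(p_*-p)}}$ if $p<p_*$, and $\log T_\varepsilon\approx\varepsilon^{1-p}$ if $p=p_*$.

\medskip

{\sc Constant past.}
The Caputo derivative corresponds to data $f(x,t)=u_0(x)$, for which $\|f\|_*=\infty$. The integral test is then replaced by a pointwise one, which does not depend on the order of the derivative.

\begin{teo}\label{teo-caputo}
Let $\M=\partial_t^\alpha+\Ll$, where $0<\alpha<1$ and $\Ll$ is any L\'evy operator in $\R^N$, with symbol $\psi$. Let $F(u)=u^p$. There is a global solution with a nontrivial datum $f(x,t)=u_0(x)$ if and only if, for some constant $C$,
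\begin{equation}\label{caputo-test}
W(\lambda):=\big|\{|\xi|\le1:|\psi(\xi)|\le\lambda\}\big|\le C\lambda^{\frac1{p-1}}\qquad\text{for }0<\lambda\le1 .
\end{equation}
\end{teo}

Notice that \eqref{caputo-test} involves $|\psi|$, whereas \eqref{first-order} involves $\operatorname{Re}\psi$. For instance, if $\Ll=-\Delta+b\cdot\nabla$ with $b\ne0$, the Fujita exponent is $1+\frac2N$ for $\alpha=1$, but it is $1+\frac2{N+1}$ for every $\alpha<1$.

\medskip

{\sc Organization of the paper.}
Section~\ref{sec-ext} contains the test function estimate, and Section~\ref{sec-symbol} relates the Green measure to the symbol. Theorems~\ref{teo-fujita} and~\ref{teo-liouville} are proved in Section~\ref{sec-bup}, Theorem~\ref{teo-time} in Section~\ref{sec-time}, and Theorem~\ref{teo-caputo} in Section~\ref{sec-caputo}. Local existence is postponed to the Appendix.

The positive constants $c,C$ may change from line to line, and $a\approx b$ means $cb\le a\le Cb$. We write $\rho(u)=F(u)/u$, $\rho(0)=0$. By \eqref{F} this function is continuous and increasing, and
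\begin{equation}\label{rho}
\rho(\theta u)\le\max\{\theta^{p_1-1},\theta^{p_2-1}\}\,\rho(u)\qquad\text{for }\theta,u\ge0 .
\end{equation}

\section{Extended problem}\label{sec-ext}

No local extension to a half-space, like the one used in \cite{FdP}, is available for a general operator. We use instead the extra variable $s$ of the problem
$$
\partial_sv+\M v=0,\qquad v\big|_{s=0}=\varphi,
$$
which has no memory in $s$ and whose solution is $v=\mu_s*\varphi$. For $\lambda>0$ put
$$
G_\lambda=\int_0^\infty e^{-\lambda s}\mu_s\,ds,\qquad R_\lambda=\lambda G_\lambda .
$$
Then $R_\lambda$ is a probability measure, $\widehat G_\lambda=(\lambda+m)^{-1}$, and $G_\lambda$ increases to $G$ as $\lambda\to0$. We also have the resolvent identity
\begin{equation}\label{resolvent}
G=G_\lambda+R_\lambda*G .
\end{equation}

We begin with two facts about master operators. The first is proved in the Appendix.

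\begin{teo}\label{teo-existence}
Problem \eqref{problem} has a unique maximal solution $u$, which is unbounded if $T<\infty$. Suppose that $\overline u\ge0$ is bounded and satisfies $\overline u\ge\Hh f+G*(F(\overline u)\one_{\{t>0\}})$ for $0<t<T_1$. Then $T\ge T_1$, with strict inequality if $T_1<\infty$, and $u\le\overline u$ for $0<t<T_1$.
\end{teo}

\begin{lema}\label{lem-linear}
$(i)$ If $\varphi\ge0$ and $f\le G*\varphi$ for $t\le0$, then $\Hh f\le G*\varphi$ for $t>0$.

$(ii)$ If $f$ is nontrivial, then $\Hh f\ge G*h$ for some bounded function $h\ge0$, with $\int h>0$, which vanishes outside a bounded subset of $\{t>0\}$.
\end{lema}

\begin{proof}
By the strong Markov property, $\E\,(G*\varphi)(z-X_{\vartheta_t})=\E\int_{\vartheta_t}^\infty\varphi(z-X_s)\,ds$. This gives $(i)$.

For $(ii)$, let $w=\Hh f$ for $t>0$ and $w=0$ for $t\le0$. By the Markov property,
$$
\mu_s*w(z)=\E\big[f(z-X_{\vartheta_t})\one_{\{s<\vartheta_t\}}\big]\qquad\text{for }t>0.
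$$
Hence $\mu_s*w\le w$, and $\mu_s*w\to0$ as $s\to\infty$. The function $h_0=w-\mu_1*w$ is bounded, nonnegative and zero for $t\le0$, and
$$
G*h_0=\lim_{n\to\infty}\Big(\int_0^1\mu_s*w\,ds-\int_n^{n+1}\mu_s*w\,ds\Big)=\int_0^1\mu_s*w\,ds\le w .
$$
Since $w$ is not zero almost everywhere, neither is $h_0$. We take as $h$ its restriction to a large ball.
\end{proof}

In the rest of this section, and in the next one, $\M$ is any L\'evy operator in $\R^d$. We denote by $\check\mu$ the reflection of a measure $\mu$ through the origin. Our test functions are powers of adjoint potentials.

\begin{lema}\label{lem-chain}
Let $q>1$, $\lambda>0$, $0\le g\in L^1\cap L^\infty$ and $\Psi=\check G_\lambda*g$. Then
$$
\Psi^q\le q\,\check G_\lambda*(\Psi^{q-1}g)\qquad\text{a.e.}
$$
\end{lema}

\begin{proof}
The operators $P_s\varphi=e^{-\lambda s}\check\mu_s*\varphi$ form a strongly continuous semigroup in $L^1$. Put $A_s=\frac1s\int_0^sP_r\,dr$, so that $\check G_\lambda*(\varphi-P_s\varphi)=sA_s\varphi$. In particular $\Psi-P_s\Psi=sA_sg$. By Jensen's inequality and convexity,
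$$
\Psi^q-P_s(\Psi^q)\le\Psi^q-(P_s\Psi)^q\le q\,\Psi^{q-1}sA_sg .
$$
Convolving with $\check G_\lambda$ we get $A_s(\Psi^q)\le q\,\check G_\lambda*(\Psi^{q-1}A_sg)$. Since $\Psi\in L^1\cap L^\infty$, we can let $s\to0$ in $L^1$.
\end{proof}

\begin{prop}\label{prop-kaplan}
Let $0\le h\in L^1\cap L^\infty$, let $E\subset\R^d$ be measurable, and let $u:E\to[0,\infty)$ be a measurable function such that
$$
u\ge G*\big(F(u)\one_E+h\big)\qquad\text{a.e. in }E .
$$
Then
\begin{equation}\label{kaplan}
\int_EF(G*h)\le C\|h\|_1,\qquad C=\Big(\frac{p_1}{p_1-1}\Big)^{p_1}.
\end{equation}
\end{prop}

\begin{proof}
Fix $\lambda>0$ and a bounded measurable set $D\subset E$ on which $u$ is bounded. Put
$$
q=\frac{p_1}{p_1-1},\qquad w=G_\lambda*h,\qquad g=\rho(w)\one_D,\qquad \Psi=\check G_\lambda*g .
$$
Observe that $w\le u$ a.e.\ in $E$. By Lemma~\ref{lem-chain} and Fubini's theorem,
\begin{equation}\label{tested}
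\int\big(F(u)\one_D+h\big)\Psi^q\le q\int\big[G_\lambda*(F(u)\one_D+h)\big]\Psi^{q-1}g\le q\int_Du\,\Psi^{q-1}\rho(w).
\end{equation}
We claim that, a.e.\ in $D$,
\begin{equation}\label{young}
q\,u\,\Psi^{q-1}\rho(w)\le F(u)\Psi^q+q^qF(w).
\end{equation}
If $q\rho(w)\le\rho(u)\Psi$, the left-hand side is at most $F(u)\Psi^q$. Otherwise $w>0$, and \eqref{F} together with $u\ge w$ gives
$$
(u/w)^{p_1-1}\Psi\le\frac{\rho(u)}{\rho(w)}\,\Psi<q .
$$
As $q-1=\frac1{p_1-1}$, this means that $u\Psi^{q-1}\le q^{q-1}w$, and \eqref{young} follows.

We insert \eqref{young} in \eqref{tested} and cancel the finite quantity $\int_DF(u)\Psi^q$. Writing $J=\int_DF(w)<\infty$, we obtain $\int h\Psi^q\le q^qJ$. Now, by the choice of $g$ and H\"older's inequality,
$$
J=\int wg=\int h\Psi\le\|h\|_1^{1/p_1}\Big(\int h\Psi^q\Big)^{1/q}\le q\,\|h\|_1^{1/p_1}J^{1/q}.
$$
Thus $J\le q^{p_1}\|h\|_1$. We finish by letting $\lambda\to0$ and letting $D$ increase to $E$.
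\end{proof}

\section{The Green measure and the symbol}\label{sec-symbol}

We fix the Schwartz function $\phi(z)=c\,e^{-\sqrt{1+|z|^2}}$, normalized by $\int\phi=1$. It satisfies
\begin{equation}\label{phi}
\phi(z-y)\ge e^{-|y|}\phi(z),\qquad |D^k\phi|\le C_k\phi .
\end{equation}
The purpose of this section is to prove the following.

\begin{prop}\label{prop-symbol}
$(i)$ If $\int F(G*h)<\infty$ for some $0\le h\in L^1$ with $\int h>0$, then $I<\infty$.

$(ii)$ If $I<\infty$, then $\int F(G*\phi)<\infty$.
\end{prop}

Put $v_j=2^jV(2^{-j})$ for $j\in\mathbb{Z}$. We have $I=\int_0^1\rho(V(\lambda)/\lambda)\lambda^{-2}d\lambda$, where $V$ is nondecreasing and bounded. Therefore, by \eqref{rho},
\begin{equation}\label{dyadic}
I<\infty\quad\Longleftrightarrow\quad\sum_{j\in\mathbb{Z}}2^j\rho(v_j)<\infty .
\end{equation}
The terms with $j<0$ are always summable. We need two lemmas. The first shows that the radius in the definition of $V$ is irrelevant.

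\begin{lema}\label{lem-cover}
Let $V_r(\lambda)=|\{|\zeta|\le r:|m(\zeta)|\le\lambda\}|$. For all $r,\lambda>0$,
$$
V(\lambda)\le C_rV_r(4\lambda),\qquad \int_{\{|m|\le\lambda\}}|\widehat\phi|\le CV(4\lambda).
$$
\end{lema}

\begin{proof}
The function $|m|^{1/2}$ is even and subadditive, see \cite[\S7]{BF}. If a ball of radius $r/2$ contains a point $\zeta_0$ of the set $\{|m|\le\lambda\}$, then its intersection with that set is contained in $\zeta_0+\{|\zeta|\le r:|m|\le4\lambda\}$. So this intersection has measure at most $V_r(4\lambda)$. For the first inequality we cover the unit ball by finitely many such balls. For the second we cover $\R^d$, with $r=1$, and use the rapid decay of $\widehat\phi$.
\end{proof}

The second lemma is the form of the uncertainty principle that we use.

\begin{lema}\label{lem-height}
Let $0\le k\in L^1$, and assume that $|\widehat k|\ge2\gamma\|k\|_1$ on a set $Z$ of finite measure, where $\gamma>0$. Then
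$$
\int F(k)\ge\gamma\|k\|_1\,\rho\big(c_\gamma\|k\|_1|Z|\big),\qquad c_\gamma=\tfrac12(2\pi)^{-d}\gamma^2 .
$$
\end{lema}

\begin{proof}
We may assume that $\eta=c_\gamma\|k\|_1|Z|$ is positive. Suppose that $\int_{\{k>\eta\}}k\le\gamma\|k\|_1$. Then $k_0=k\one_{\{k\le\eta\}}$ satisfies $|\widehat k_0|\ge\gamma\|k\|_1$ on $Z$, and Plancherel's theorem gives
$$
2\eta\|k\|_1=(2\pi)^{-d}\gamma^2\|k\|_1^2|Z|\le\|k_0\|_2^2\le\eta\|k\|_1,
$$
which is absurd. Hence $\int F(k)\ge\rho(\eta)\int_{\{k>\eta\}}k\ge\gamma\|k\|_1\rho(\eta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-symbol}]
$(i)$ By \eqref{rho} we may assume $\int h=1$. Take $r>0$ such that $|\widehat h(\zeta)|\ge\frac12$ for $|\zeta|\le r$. For $j\ge0$ and $\lambda=2^{-j}$ define
$$
k_j=(G_{\lambda/2}-G_\lambda)*h .
$$
Then $k_j\ge0$, $\|k_j\|_1=2^j$ and $\sum_jk_j\le G*h$. On the set $\{|\zeta|\le r:|m|\le\lambda\}$ we have
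$$
|\widehat k_j|=\frac{\lambda/2}{|\lambda/2+m|\,|\lambda+m|}\,|\widehat h|\ge\frac{2^j}{12}.
$$
By Lemma~\ref{lem-cover} this set has measure at least $cV(2^{-j-2})$. So Lemma~\ref{lem-height} and \eqref{rho} give $\int F(k_j)\ge c\,2^j\rho(v_{j+2})$. Since $\rho$ is increasing, $F$ is superadditive, and
$$
\int F(G*h)\ge\sum_{j\ge0}\int F(k_j)\ge c\sum_{j\ge0}2^j\rho(v_{j+2}).
$$
We conclude by \eqref{dyadic}.

$(ii)$ Let $U=G*\phi$, and fix an integer $n$ with $(n-1)(p_1-1)>1$. Let $j\ge0$ and $\lambda=2^{-j}$. Iterating \eqref{resolvent}, we split $U=U'+U''$, where
$$
U'=\sum_{i=0}^{n-1}R_\lambda^{*i}*G_\lambda*\phi,\qquad U''=R_\lambda^{*n}*G*\phi .
$$
The first part satisfies $\|U'\|_1=n2^j$ and $\|U'\|_\infty\le n2^j\|\phi\|_\infty$.

We estimate the second part by Fourier inversion. Since $I<\infty$ we have $V(0^+)=0$, so $m\ne0$ a.e.\ by Lemma~\ref{lem-cover}. Since $\operatorname{Re}m\ge0$, we have $|\delta+m|\ge\max\{\delta,|m|\}$ for every $\delta>0$. Replacing $G$ by $G_\delta$ and letting $\delta\to0$, we find
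$$
U''\le\int\frac{|\widehat\phi|}{|m|}\min\Big\{1,\frac{\lambda^n}{|m|^n}\Big\}\,d\zeta .
$$
We divide the integral into the sets where $|m|\approx2^{-i}$ and apply Lemma~\ref{lem-cover}. The result is
$$
U''\le B_j:=C\sum_{l\in\mathbb{Z}}\min\{1,2^{nl}\}\,v_{j+l} .
$$
The sequence $B_j$ is nonincreasing. We claim that
\begin{equation}\label{Bj}
\sum_{j\ge0}2^j\rho(B_j)<\infty .
\end{equation}
Put $\gamma_l=2^{l/p_2}$ for $l\ge0$, and $\gamma_l=2^{(n-1)l}$ for $l<0$. The sequence $\min\{1,2^{nl}\}/\gamma_l$ is summable, so $B_j\le C\sup_l\gamma_lv_{j+l}$. By \eqref{rho},
$$
\rho(B_j)\le C\sum_l\omega_l\,\rho(v_{j+l}),\qquad
\omega_l=\begin{cases}2^{l(p_2-1)/p_2}&\text{if }l\ge0,\\ 2^{l(n-1)(p_1-1)}&\text{if }l<0.\end{cases}
$$
By the choice of $n$ we have $\sum_l2^{-l}\omega_l<\infty$. Hence
$$
\sum_{j\ge0}2^j\rho(B_j)\le C\sum_l2^{-l}\omega_l\sum_i2^i\rho(v_i)<\infty,
$$
which proves \eqref{Bj}. In particular each $B_j$ is finite, $B_j\to0$, and $U$ is bounded.

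On the set $\{U>2B_j\}$ we have $U\le2U'$, so that $\int_{\{U>2B_j\}}U\le2n2^j$. We finally split the integral of $F(U)=\rho(U)U$ over the sets $\{U>2B_0\}$ and $\{2B_{j+1}<U\le2B_j\}$, to obtain
$$
\int F(U)\le2n\,\rho(\|U\|_\infty)+4n\sum_{j\ge0}2^j\rho(2B_j)<\infty .\qedhere
$$
\end{proof}

\section{Blow-up}\label{sec-bup}

We first construct supersolutions. We allow a general measure in place of $G$, as this will be useful in the next section. The mass of a measure $\nu$ is denoted by $\|\nu\|$.

\begin{prop}\label{prop-super}
There is a constant $c_0=c_0(d,p_1,p_2)>0$ with the following property. Let $K$ and $\nu_0$ be nonnegative measures in $\R^d$ such that
$$
J=\int F(K*\phi)<\infty,\qquad \|\nu_0\|\le\tfrac12,\qquad \|\nu_0\|^{p_1-1}J\le c_0 .
$$
Then there is a finite measure $\nu\ge\nu_0$ such that $\overline u=K*\phi*\nu$ satisfies
\begin{equation}\label{super}
\phi*\nu\ge\phi*\nu_0+F(\overline u)\qquad\text{in }\R^d .
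\end{equation}
The function $\overline u$ is smooth, and it tends to zero at infinity together with all its derivatives.
\end{prop}

\begin{proof}
Let $\nu\ge0$ be a measure with $\|\nu\|\le1$, and put $U_\nu=K*\phi*\nu$. The function $\widetilde F(u)=\int_0^u\rho$ is convex, and $F/p_2\le\widetilde F\le F$. By Jensen's inequality and \eqref{F},
\begin{equation}\label{mass}
\int F(U_\nu)\le p_2\int\widetilde F\big(\|\nu\|\,K*\phi\big)\le p_2\|\nu\|^{p_1}J .
\end{equation}
By \eqref{phi} we have $U_\nu(z)\le e\,U_\nu(z')$ whenever $|z-z'|\le1$. Hence
\begin{equation}\label{harnack}
F(U_\nu)\le C_0\,\phi*F(U_\nu),
\end{equation}
with $C_0=C_0(d,p_2)$. Starting from $\nu_0$, define $\nu_{i+1}=\nu_0+C_0F(U_{\nu_i})\,dz$. This sequence is increasing. If $c_0$ is small, \eqref{mass} shows by induction that $\|\nu_i\|\le2\|\nu_0\|$. The limit satisfies $\nu=\nu_0+C_0F(U_\nu)\,dz$, and \eqref{super} follows from \eqref{harnack}.

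Since $F(\overline u)\in L^1$, inequality \eqref{harnack} also shows that $\overline u$ is bounded and tends to zero at infinity. Finally $|D^k\overline u|\le C_k\overline u$, by \eqref{phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-fujita}]
Assume that the solution $u$ with nontrivial datum $Lf$ is global, for some $L\ge1$. Let $h$ be the function given by Lemma~\ref{lem-linear}$(ii)$ for $f$. By \eqref{mild},
$$
u\ge G*\big(F(u)\one_E+Lh\big)\qquad\text{in }E=\{t>0\}.
$$
As $G*h$ vanishes outside $E$, Proposition~\ref{prop-kaplan} and \eqref{F} give
$$
L^{p_1}\int F(G*h)\le CL\|h\|_1 .
$$
By Proposition~\ref{prop-symbol}$(i)$ this forces $I<\infty$. It is also impossible if $L$ is large. This proves both blow-up statements.

Assume now $I<\infty$. By \eqref{phi} we have $G*\phi\ge c\phi$, where $c=\int e^{-|y|}dG(y)>0$. Placing a Dirac mass at each point of $\mathbb{Z}^{N+1}$, we find a measure $\nu_0$ such that
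$$
f\le G*\phi*\nu_0,\qquad\|\nu_0\|\le C\|f\|_* .
$$
Then $\Hh f\le G*\phi*\nu_0$ by Lemma~\ref{lem-linear}$(i)$. If $\|f\|_*$ is small, Proposition~\ref{prop-symbol}$(ii)$ allows us to apply Proposition~\ref{prop-super} with $K=G$. Convolving \eqref{super} with $G$, we get
$$
\overline u\ge\Hh f+G*F(\overline u)\qquad\text{for }t>0.
$$
By Theorem~\ref{teo-existence} the solution is global and lies below $\overline u$, which tends to zero at infinity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro}]
Here $I=\int_0^1(V(\lambda)\lambda^{-p'})^{p-1}\frac{d\lambda}\lambda$, where $p'=\frac p{p-1}$. If $p'<Q$, then $V(\lambda)\le\lambda^{p'+\delta}$ near zero for some $\delta>0$, and $I<\infty$. If $p'>Q$, then $V(\lambda_i)\ge\lambda_i^{p'}$ along a sequence $\lambda_i\to0$. Since $V$ is nondecreasing, each interval $(\lambda_i,2\lambda_i)$ contributes at least a fixed amount, and $I=\infty$. The critical case is $p'=Q$.
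\end{proof}

Let us check \eqref{first-order}, where $m=i\tau+\psi(\xi)$. Clearly $V(\lambda)\le2\lambda W_0(\lambda)$. Conversely, if $r$ is small and fixed, then for all small $\lambda$ the set
$$
\{|\xi|\le r,\ \operatorname{Re}\psi(\xi)\le4\lambda,\ |\tau+\operatorname{Im}\psi(\xi)|\le4\lambda\}
$$
is contained in $\{|\zeta|\le1,\ |m|\le8\lambda\}$. The function $\operatorname{Re}\psi$ is itself a L\'evy symbol, so Lemma~\ref{lem-cover} gives $V(8\lambda)\ge c\lambda W_0(\lambda)$. By \eqref{rho}, condition \eqref{first-order} is therefore equivalent to $I<\infty$.

\begin{proof}[Proof of Theorem~\ref{teo-liouville}]
Let $u\ge0$, $u\not\equiv0$, be a classical solution. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ in $B_{R+1}$, where $B_R=\{|z|<R\}$. Since $u\ge0$, we have $\M(\chi u)\ge\M u\ge F(u)$ in $B_R$. Let $z\in B_R$, and let $\sigma_R$ be the minimum of $R$ and the exit time of $z-X_s$ from $B_R$. Dynkin's formula for $\chi u$ gives
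$$
u(z)\ge\E\int_0^{\sigma_R}F(u(z-X_s))\,ds .
$$
Letting $R\to\infty$, we get $u\ge G*F(u)$. Hence $u\ge G*(\frac12F(u)+h)$, where $h=\frac12F(u)\one_{B_R}$, and $\int h>0$ if $R$ is large. Proposition~\ref{prop-kaplan}, applied to $F/2$ with $E=\R^d$, and Proposition~\ref{prop-symbol}$(i)$ show that $I<\infty$.

If $I<\infty$, we apply Proposition~\ref{prop-super} with $K=G$ and $\nu_0$ a small Dirac mass. The function $\overline u=G*\phi*\nu$ is positive and satisfies
$$
\overline u-\mu_s*\overline u=\int_0^s\mu_r*\phi*\nu\,dr .
$$
It is smooth and vanishes at infinity with its derivatives. So dividing by $s$ and letting $s\to0$, see \cite[Theorem~31.5]{Sato}, we obtain $\M\overline u=\phi*\nu\ge F(\overline u)$.
\end{proof}

\section{Blow-up time}\label{sec-time}

\begin{proof}[Proof of Theorem~\ref{teo-time}]
The measure $G^T$ is finite, see the Appendix, so $\Lambda(T)<\infty$. Let $\mu'$ be the law of $X_{\vartheta_T}$. The strong Markov property gives $G^{2T}\le G^T+\mu'*G^T$, whence
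\begin{equation}\label{doubling}
\Lambda(2T)\le2^p\Lambda(T).
\end{equation}

We start with the lower bound. If $R$ and $C$ are large then $f\le C\,G*\one_{B_R}$, and so $\Hh f\le C\,G*\one_{B_R}$ by Lemma~\ref{lem-linear}$(i)$. Given $T>0$, put $K=G^{T+R}$. For $0<t<T$ we have
$$
\varepsilon\Hh f\le C\varepsilon\,K*\phi,\qquad G*(\varphi\one_{\{t>0\}})\le K*\varphi\quad\text{for every }\varphi\ge0 .
$$
Moreover $\|K*\phi\|_p^p\le C\Lambda(T+R)$, because $\phi\le C\,\one_B*\phi$. If $\varepsilon$ is small and $\varepsilon^{p-1}\Lambda(T+R)\le c$, we can apply Proposition~\ref{prop-super} with $\nu_0=C\varepsilon\delta_0$. It provides a bounded supersolution for $0<t<T$, and then $T_\varepsilon>T$ by Theorem~\ref{teo-existence}. It follows that $T_\varepsilon\to\infty$ as $\varepsilon\to0$, and that
$$
\varepsilon^{p-1}\Lambda(T_\varepsilon+R)>c .
$$

For the upper bound, let $h$ be given by Lemma~\ref{lem-linear}$(ii)$, and assume that it vanishes outside $\{0<t<t_0\}$. Proposition~\ref{prop-kaplan}, with $E=\{0<t<T_\varepsilon\}$, gives
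$$
\varepsilon^p\int_E(G*h)^p\le C\varepsilon\|h\|_1 .
$$
The function $G^{T_\varepsilon-t_0}*h$ lies below $G*h$ and vanishes outside $E$. Also $\one_B\le C\,h*\one_{B_{R'}}$ if $R'$ is large. Therefore
$$
\varepsilon^{p-1}\Lambda(T_\varepsilon-t_0)\le C .
$$
The two bounds and \eqref{doubling} complete the proof.
\end{proof}

\section{Constant past}\label{sec-caputo}

Let $\M=\partial_t^\alpha+\Ll$. We denote by $\eta_s$ the laws of the process associated with $\Ll$, and we use a superscript $\Ll$ for its resolvents. In this section $\phi$ is the function of Section~\ref{sec-symbol} in $\R^N$.

The time component $S_s$ is an independent stable subordinator, with density $\pi_s(t)=s^{-1/\alpha}\pi_1(ts^{-1/\alpha})$ and Laplace transform $e^{-s\lambda^\alpha}$. Thus
$$
G=K_t(dx)\,dt,\qquad K_t=\int_0^\infty\pi_s(t)\,\eta_s\,ds,\qquad\|K_t\|=\frac{t^{\alpha-1}}{\Gamma(\alpha)} .
$$
Taking Laplace transforms in $t$ in the identity $\mathbb{P}(\vartheta_t>s)=\mathbb{P}(S_s<t)$, we see that $\vartheta_t$ has density $\frac1{\Gamma(1-\alpha)}\int_0^t\pi_s(t-r)r^{-\alpha}dr$ in $s$. Hence for $f(x,t)=u_0(x)$ we have
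\begin{equation}\label{caputo-source}
\Hh f=G*\Big(\frac{u_0(x)\,t^{-\alpha}\one_{\{t>0\}}}{\Gamma(1-\alpha)}\Big).
\end{equation}
The classical asymptotics of the stable density, see \cite[\S14]{Sato}, give $\pi_1(y)\le Cy^{-1-\alpha}$ for large $y$, and $\pi_1(y)\le C\exp(-cy^{-\alpha/(1-\alpha)})$ for small $y$. So $y\pi_1(y)\le C\exp(-y^{-\alpha})$ for all $y>0$. This means that $\pi_s(t)\le Ct^{-1}e^{-st^{-\alpha}}$, and therefore
\begin{equation}\label{Kt}
K_t\le Ct^{-1}G^{\Ll}_\lambda,\qquad\lambda=t^{-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{teo-caputo}]
Assume that there is a global solution with nontrivial datum $u_0$. Let $u_1$ be the restriction of $u_0$ to a ball, chosen so that $\int u_1>0$. Take $r>0$ with $|\widehat u_1(\xi)|\ge\frac12\|u_1\|_1$ for $|\xi|\le r$. For $T\ge1$ put
$$
\lambda=T^{-\alpha},\qquad h=\frac{\lambda\,u_1(x)\one_{\{0<t<T\}}}{\Gamma(1-\alpha)},\qquad k=G_\lambda*h .
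$$
By \eqref{caputo-source} we have $\Hh f\ge G*h$, so Proposition~\ref{prop-kaplan} gives
$$
\|k\|_p^p\le C\|h\|_1=C\lambda T .
$$
On the other hand $\|k\|_1=cT$. On the set
$$
Z=\{|\tau|\le1/T,\ |\xi|\le r,\ |\psi(\xi)|\le\lambda\}
$$
we have $|\lambda+m|\le3\lambda$ and $|\widehat h|\ge\frac14\|h\|_1$, so that $|\widehat k|\ge\frac1{12}\|k\|_1$. By Lemma~\ref{lem-cover}, applied to $\psi$, we have $|Z|\ge cW(\lambda/4)/T$. Lemma~\ref{lem-height} now gives
$$
\|k\|_p^p\ge cT\,W(\lambda/4)^{p-1}.
$$
Comparing the two estimates, and using that $W$ is bounded, we obtain \eqref{caputo-test}.

Conversely, assume \eqref{caputo-test}. By Lemma~\ref{lem-cover}, $\int_{\{|\psi|\le\lambda\}}|\widehat\phi|\le C\lambda^{1/(p-1)}$ for every $\lambda>0$. Fix an integer $n\ge2$ with $n>\frac1{p-1}$, and put $\phi_\lambda=(R^{\Ll}_\lambda)^{*n}*\phi$. Then $\|\phi_\lambda\|_1=1$, and
$$
\|\phi_\lambda\|_\infty\le\int|\widehat\phi|\min\Big\{1,\frac{\lambda^n}{|\psi|^n}\Big\}\,d\xi\le C\lambda^{\frac1{p-1}} .
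$$
Hence $\|\phi_\lambda\|_p\le C\lambda^{1/p}$. Now we use
$$
(R^{\Ll}_\ell)^{*n}=\int_0^\infty\frac{\ell^ns^{n-1}e^{-\ell s}}{(n-1)!}\,\eta_s\,ds,\qquad
\int_\lambda^\infty\ell^{n-2}s^{n-1}e^{-\ell s}\,d\ell\ge(n-2)!\,e^{-\lambda s}.
$$
These imply $G^{\Ll}_\lambda*\phi\le(n-1)\int_\lambda^\infty\phi_\ell\,\ell^{-2}d\ell$, and so $\|G^{\Ll}_\lambda*\phi\|_p\le C\lambda^{\frac1p-1}$. Together with \eqref{Kt} we arrive at
\begin{equation}\label{Kt-p}
\|K_t*\phi\|_p\le Ct^{\alpha-1-\frac\alpha p}\qquad\text{for }t>0 .
\end{equation}

We repeat the construction of Proposition~\ref{prop-super}, this time with a bound on the mass at each time. Given nonnegative measures $\nu(t)$ in $\R^N$ with $\|\nu(t)\|\le2\varepsilon t^{-\alpha}$, put
$$
U_\nu(t)=\int_0^tK_{t-r}*\phi*\nu(r)\,dr .
$$
By \eqref{Kt-p} and the value of $\|K_t\|$,
$$
\|U_\nu(t)\|_p^p\le C\varepsilon^pt^{-\alpha},\qquad\|U_\nu(t)\|_\infty\le C\varepsilon .
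$$
As in \eqref{harnack}, $U_\nu^p\le C_0\,\phi*U_\nu^p$, with convolution in $x$. Define
$$
\nu_0(t)=\varepsilon t^{-\alpha}\delta_0,\qquad \nu_{i+1}(t)=\nu_0(t)+C_0U_{\nu_i}^p(t)\,dx .
$$
If $\varepsilon$ is small, this sequence increases and keeps the bound $\|\nu_i(t)\|\le2\varepsilon t^{-\alpha}$. Its limit $\nu$ gives a bounded function $\overline u=U_\nu$ such that
$$
\overline u\ge G*\big((\varepsilon t^{-\alpha}\phi(x)+\overline u^p)\one_{\{t>0\}}\big).
$$
By \eqref{caputo-source} and Theorem~\ref{teo-existence}, the solution is global whenever $u_0\le\Gamma(1-\alpha)\,\varepsilon\phi$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{teo-existence}]
We have $\E e^{-\lambda S_s}=e^{-s\Phi(\lambda)}$, where $\Phi(\lambda)=\kappa\lambda+\int(1-e^{-\lambda r})\,dM$. Our assumption on $\kappa$ and $M$ says that $\Phi$ is positive and $\Phi(\lambda)\to\infty$ as $\lambda\to\infty$. Therefore
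$$
G(\R^N\times[0,\delta])\le e\int_0^\infty\E e^{-S_s/\delta}\,ds=\frac e{\Phi(1/\delta)}
$$
is finite for every $\delta>0$, and tends to zero as $\delta\to0$. By \eqref{F} we have $0\le F(u)-F(v)\le p_2\rho(u)(u-v)$ for $0\le v\le u$, so $F$ is locally Lipschitz.

Assume that a bounded solution is known for $t<T_0$, where possibly $T_0=0$. For $T_0\le t<T_0+\delta$, equation \eqref{mild} reads
$$
u=w+G*\big(F(u)\one_{\{t\ge T_0\}}\big),
$$
with $w\ge0$ known and bounded. If $\delta$ is small, the right-hand side is a contraction on the nonnegative Borel functions bounded by $1+\sup w$. This gives local existence and uniqueness, and shows that a solution can be continued as long as it is bounded.

Finally, let $\overline u$ be as in the statement. The iterates
$$
u^{(0)}=0,\qquad u^{(i+1)}=\Hh f+G*\big(F(u^{(i)})\one_{\{t>0\}}\big),
$$
increase and stay below $\overline u$ for $0<t<T_1$. Their limit is a bounded solution in that interval, and it coincides with $u$ by uniqueness.
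\end{proof}

\begin{thebibliography}{99}

\bibitem{Alfaro} M. Alfaro, \emph{Fujita blow up phenomena and hair trigger effect: the role of dispersal tails}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1309--1327.

\bibitem{AdTEJ} N. Alibaud, F. del Teso, J. Endal and E. R. Jakobsen, \emph{The Liouville theorem and linear operators satisfying the maximum principle}, J. Math. Pures Appl. 142 (2020), 229--242.

\bibitem{BP} P. Baras and M. Pierre, \emph{Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 2 (1985), 185--212.

\bibitem{BF} C. Berg and G. Forst, \emph{Potential theory on locally compact abelian groups}, Springer, 1975.

\bibitem{BPV} S. Biagi, F. Punzo and E. Vecchi, \emph{Global solutions to semilinear parabolic equations driven by mixed local--nonlocal operators}, Bull. Lond. Math. Soc. 57 (2025).

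\bibitem{Biler} P. Biler, \emph{Blowup of solutions for nonlinear nonlocal heat equations}, arXiv:1807.03569.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os and N. Wolanski, \emph{A semilinear problem associated to the space-time fractional heat equation in $\R^N$}, preprint, 2024.

\bibitem{FQ} P. Felmer and A. Quaas, \emph{Fundamental solutions and Liouville type theorems for nonlinear integral operators}, Adv. Math. 226 (2011), 2712--2738.

\bibitem{FdP} R. Ferreira and A. de Pablo, \emph{Blow-up for a fully fractional heat equation}, arXiv preprint, 2022.

\bibitem{Fujita} H. Fujita, \emph{On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I 13 (1966), 109--124.

\bibitem{GQ} J. Garc\'ia-Meli\'an and F. Quir\'os, \emph{Fujita exponents for evolution problems with nonlocal diffusion}, J. Evol. Equ. 10 (2010), 147--161.

\bibitem{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020), 721--750.

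\bibitem{GOX} Y. Guo, Y. Ouyang and J. Xie, \emph{An optimal Liouville theorem for the fully fractional heat equation}, arXiv:2611.26767.

\bibitem{Hayakawa} K. Hayakawa, \emph{On nonexistence of global solutions of some semilinear parabolic differential equations}, Proc. Japan Acad. 49 (1973), 503--505.

\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier 33 (1983), 161--187.

\bibitem{KV} N. J. Kalton and I. E. Verbitsky, \emph{Nonlinear equations and weighted norm inequalities}, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.

\bibitem{Kaplan} S. Kaplan, \emph{On the growth of solutions of quasi-linear parabolic equations}, Comm. Pure Appl. Math. 16 (1963), 305--330.

\bibitem{KLT} M. Kirane, Y. Laskri and N.-e. Tatar, \emph{Critical exponents of Fujita type for certain evolution equations and systems with spatio-temporal fractional derivatives}, J. Math. Anal. Appl. 312 (2005), 488--501.

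\bibitem{KST} K. Kobayashi, T. Sirao and H. Tanaka, \emph{On the growing up problem for semilinear heat equations}, J. Math. Soc. Japan 29 (1977), 407--424.

\bibitem{LS} R. Laister and M. Sier\.z\c{e}ga, \emph{A blow-up dichotomy for semilinear fractional heat equations}, Math. Ann. 381 (2021), 75--90.

\bibitem{LN} T.-Y. Lee and W.-M. Ni, \emph{Global existence, large time behavior and life span of solutions of a semilinear parabolic Cauchy problem}, Trans. Amer. Math. Soc. 333 (1992), 365--378.

\bibitem{Meier} P. Meier, \emph{On the critical exponent for reaction-diffusion equations}, Arch. Rational Mech. Anal. 109 (1990), 63--71.

\bibitem{MK} R. Metzler and J. Klafter, \emph{The random walk's guide to anomalous diffusion: a fractional dynamics approach}, Phys. Rep. 339 (2000), 1--77.

\bibitem{Sato} K. Sato, \emph{L\'evy processes and infinitely divisible distributions}, Cambridge University Press, 1999.

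\bibitem{Dichotomy} \emph{Sharp integral Liouville dichotomy for fractional semilinear inequalities}, arXiv:2612.14639.

\bibitem{Sugitani} S. Sugitani, \emph{On nonexistence of global solutions for some nonlinear integral equations}, Osaka J. Math. 12 (1975), 45--51.

\bibitem{Taliaferro} S. D. Taliaferro, \emph{Existence of nonnegative solutions of nonlinear fractional parabolic inequalities}, Math. Ann. (2021).

\bibitem{Weissler} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. 38 (1981), 29--40.

\bibitem{ZS} Q.-G. Zhang and H.-R. Sun, \emph{The blow-up and global existence of solutions of Cauchy problems for a time fractional diffusion equation}, Topol. Methods Nonlinear Anal. 46 (2015), 69--92.

\end{thebibliography}

\end{document}
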